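\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\restriction}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\DeclareMathOperator{\mad}{mad}
\numberwithin{equation}{section}

\begin{document}

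\title{Greedy bounds for continuous and measurable colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph generated by $n$ functions can be colored with $2n+1$ colors, and this can even be done measurably. We show that for continuous colorings the correct order is $n^{2-o(1)}$: there are $n$ continuous fixed-point-free self-maps of the Cantor space whose graph requires $n^2/(8\ln^2 n)$ clopen colors. Thus the quadratic bound of Palamourdas is optimal up to logarithmic factors. More generally, a coloring of this graph with $n^{2-\Omega(1)}$ colors must be cut into $n^{\Omega(1)}$ pieces to become continuous. Next, we determine the least defect of a continuous coloring with $k^2$ colors, including the leading constant. Finally, we show that the measurable chromatic number of a locally finite pmp graph is at most its maximum average degree plus one. In particular, Wilf's spectral bound holds for the measurable chromatic number, and not only for its approximate version.
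\end{abstract}

\maketitle

\section{Introduction}

Many upper bounds on the chromatic number come from the greedy algorithm: if every finite subgraph has a vertex of degree at most $k$, then $k+1$ colors suffice. Wilf's spectral bound \cite{Wil67} arises in this way, and so does the fact that a graph generated by $n$ functions is $(2n+1)$-colorable. The algorithm deletes vertices of small degree one after another and then colors them in the opposite order. On an infinite graph the deletion has no last step. A recurring question in descriptive combinatorics is what remains of the bound when the coloring is required to be measurable, Borel, or continuous; see \cite{KM20} for a survey.

Higgins, Spaas, and Tenenbaum \cite{HST26} proved that both of the bounds just mentioned hold for bounded-degree probability-measure-preserving (pmp) graphs, provided that a set of arbitrarily small measure may be left uncolored. In this paper we study colorings of the entire space. We show that the greedy bound fails for continuous colorings by essentially the largest possible margin, and that its average-degree form holds exactly for measurable colorings.

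The study of graphs generated by functions goes back to Kechris, Solecki, and Todor\v{c}evi\'{c} \cite{KST99}. They asked whether such a graph, if it is generated by $n$ Borel functions and has finite Borel chromatic number, admits a Borel $(2n+1)$-coloring. Quadratic bounds were found by Miller \cite{Mil08} in the measurable setting and by Palamourdas \cite{Pal12}, whose bound in the Borel setting is $\binom{n+2}{2}$; see also \cite{MP21}. There has been rapid progress recently. Pelayo-G\'omez \cite{PG26} obtained $2n+1$ colors with respect to every Borel probability measure, and a simpler proof was given by Bernshteyn, Hou, Shinko, and Weilacher \cite{BHSW26}. Chen \cite{Che26} obtained a Borel $(2n+1)$-coloring for bounded-to-one functions. For arbitrary Borel functions, Wang \cite{Wan26} lowered the bound of Palamourdas to $O(n^{3/2})$.

The colorings of Palamourdas have a feature that Wang's do not: they are continuous whenever the data are. Call a zero-dimensional compact metrizable space $X$, together with continuous maps $f_1,\dots,f_n:X\to X$ without fixed points, a \emph{compact $n$-system}. The graph of such a system always has a proper coloring with finitely many clopen color classes, and we write $\chi_c$ for the least number of colors in such a coloring. Our first main result shows that the quadratic bound is essentially the truth.

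\begin{main}[{Theorem~\ref{thm:lower} and Proposition~\ref{prop:sweep}}]\label{main:cont}
For every $n\geq 2$ there is a compact $n$-system on the Cantor space whose graph $\G_n$ satisfies
$$
\frac{n^2}{8\ln^2 n}\leq \chi_c(\G_n)\leq\binom{n+2}{2}.
$$
\end{main}

The upper bound is the one of Palamourdas, and it holds for every compact $n$-system. By the results quoted above, the same graph $\G_n$ has measurable chromatic number at most $2n+1$ and Borel chromatic number $O(n^{3/2})$. So there is a polynomial gap between its Borel and continuous chromatic numbers.

Continuous colorings are closely related to distributed algorithms (see \cite{Ber23}), and the quadratic bound is familiar there from Linial's color reduction \cite{Lin92}. For graphs of bounded degree, lower bounds of nearly quadratic order are known for algorithms that use a single round \cite{SV93,KW06,HKMS16}. Hefetz, Kuhn, Maus, and Steger \cite{HKMS16} also proved a lower bound for several rounds in a weak model, which deteriorates as the number of rounds grows. A continuous coloring may use any finite number of rounds, so the point of Theorem~\ref{main:cont} is that nothing at all is lost from one round to the next. We state a finite version as Corollary~\ref{cor:local}.

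Our method also measures how discontinuous a coloring has to be in order to use fewer colors. We say that a map is \emph{continuous on $N$ pieces} if its domain is the union of $N$ sets, on each of which its restriction is continuous. No definability is required of these sets.

\begin{main}[{Theorem~\ref{thm:lower} and Proposition~\ref{prop:tradeoff}}]\label{main:pieces}
Let $n\geq 2$ and $N\geq 1$.
\begin{enumerate}
\item Every proper coloring of $\G_n$ that is continuous on $N$ pieces uses at least $\dfrac{n^2}{32N^2\ln^2 n}$ colors.
\item If $N\leq n^{3/2}$, then the graph of every compact $n$-system has a proper Borel coloring with $O(n^2/N^{1/3})$ colors that is continuous on $N$ pieces.
\end{enumerate}
\end{main}

Thus a saving of a power of $n$ is possible precisely when the number of pieces is a power of $n$. In particular, any Borel coloring that attains Wang's bound on $\G_n$ needs $n^{1/4-o(1)}$ pieces. Item (2) is a direct combination of known results; the new part is item (1).

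The logarithmic factors disappear if a few conflicts are allowed. The \emph{defect} of a map $c$ on a compact $n$-system is the maximum, over all points $x$, of the number of indices $j$ with $c(f_j(x))=c(x)$. Let $d(n,q)$ be the least $d$ such that every compact $n$-system has a continuous map to a set of size $q$ with defect at most $d$.

\begin{main}[{Theorem~\ref{thm:defect} and Proposition~\ref{prop:sweep}}]\label{main:defect}
For all $n\geq 1$ and $q\geq 2$,
$$
\frac{n}{\sqrt q}-2\sqrt{\frac{n\ln q}{\sqrt q}}\leq d(n,q)\leq \frac{n}{\floor{\sqrt q}}.
$$
In particular, $d(n,k^2)=(1+o(1))\,n/k$ as $n\to\infty$, for every $k\geq 2$.
\end{main}

The upper bound comes from a two-pass procedure that is also used in distributed computing \cite{BE09}. The theorem says that no further passes improve even its leading constant.

All three lower bounds rest on one inequality. Two players descend a tree whose branches are colored. The first is secretly assigned a color and has to end up with it, while the second tries to end up with the same color. We show that the chance of the second player, multiplied by the chance obtained when the roles are exchanged, is at least the probability that two independent secrets coincide (Theorem~\ref{thm:product}). With $q$ colors, this produces a vertex that each of its out-neighbors can catch with probability about $q^{-1/2}$. The difficulty is that a vertex sees its out-neighbors and can adapt to them, so that their chances are not independent. The secret is what overcomes this. It lets the first player adapt freely while keeping only $q$ events to control, and a potential function then combines $n$ pursuers into a single point of the space.

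Several ingredients have well-known antecedents. Combining strategies along the edges of a tree is the basis of Marks's determinacy method \cite{Mar16}. The recursion we use is modeled on games of incomplete information \cite{AM95}, and the product inequality has the same shape as Kitaev's bound for coin flipping (see \cite{ABDR04}). The potential function is of the kind introduced by Erd\H{o}s and Selfridge \cite{ES73}.

Our last result concerns measurable colorings. For a Borel pmp graph $\G$ on $(X,\mu)$, the \emph{maximum average degree} $\mad(\G)$ is the supremum of the average degrees of the subgraphs induced by sets of positive measure. When $\G$ has bounded degree, $M(T_\G)$ denotes the maximum of the spectrum of its adjacency operator on $L^2(X,\mu)$.

\begin{main}[{Theorem~\ref{thm:mad} and Corollary~\ref{cor:wilf}}]\label{main:wilf}
Let $\G$ be a locally finite Borel pmp graph with $\mad(\G)<\infty$. Then $\chi_\mu(\G)\leq\floor{\mad(\G)}+1$. In particular, if $\G$ has bounded degree, then $\chi_\mu(\G)\leq\floor{M(T_\G)}+1$.
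\end{main}

This removes the word ``approximate'' from the version of Wilf's theorem in \cite{HST26}. It also contains the pmp case of the theorem of Pelayo-G\'omez, since a pmp graph generated by $n$ functions has maximum average degree at most $2n$. The proof is a local search with a finite potential, as in the work of Conley and Tamuz \cite{CT21} on unfriendly colorings.

We should be clear about what is not proved here. We do not determine the order of growth for unrestricted Borel colorings, which is the subject of \cite[Question~1.2]{Wan26}: Theorem~\ref{main:pieces}(1) gives nothing beyond $2n+1$ once $N\geq\sqrt n$. The maps defining $\G_n$ are not finite-to-one, so we make no claim about continuous colorings of graphs of bounded degree. Finally, we do not know whether the logarithms in Theorem~\ref{main:cont} can be removed.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and contains two lemmas on sublinear functions. The product inequality is proved in Section~\ref{sec:product}. In Section~\ref{sec:lower} we deduce the lower bounds in Theorems~\ref{main:cont}, \ref{main:pieces}, and~\ref{main:defect}, and in Section~\ref{sec:upper} we give the corresponding upper bounds. Section~\ref{sec:wilf}, which is independent of Sections~\ref{sec:product}--\ref{sec:upper}, contains the proof of Theorem~\ref{main:wilf}.

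\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs generated by functions}

We write $[n]=\{1,\dots,n\}$. The \emph{graph generated by} maps $f_1,\dots,f_n:X\to X$ joins two distinct points when one of the maps sends one of them to the other. A \emph{$q$-coloring} is any map $c:X\to[q]$, and it is \emph{proper} if adjacent points receive different colors. For a compact $n$-system, this means that $c$ has defect $0$.

Our examples are spaces of labeled trees. Fix $n\geq 1$ and $K\geq 2$. A labeling $x$ of the finite words over $[n]$ by elements of $[K]$ is \emph{admissible} if $x(wj)\neq x(w)$ for every word $w$ and every $j\in[n]$. Let $X_{n,K}$ be the space of admissible labelings, with the product topology, and define
$$
f_j(x)(w)=x(jw).
$$
The points $x$ and $f_j(x)$ have different labels at the empty word, which we call the \emph{root}. So $X_{n,K}$ is a compact $n$-system. For $K\geq 3$ it has no isolated points and is therefore a Cantor space. We let $\G_n$ be the graph of $X_{n,K}$ for $K=2n^3+1$.

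A \emph{node of depth $t$} is an admissible labeling of the words of length at most $t$. The nodes of depth $0$ are identified with the labels in $[K]$. A \emph{child} of a node of depth $t$ is an extension of it to depth $t+1$. Every node has at least one child and only finitely many. We write $[s]$ for the clopen set of points extending the node $s$.

Given a label $i$ and nodes $u_1,\dots,u_n$ of depth $t$ whose root labels differ from $i$, we write $i\ast(u_1,\dots,u_n)$ for the node of depth $t+1$ that has root label $i$ and has $u_j$ as its $j$th subtree.

\subsection{Gauges}

For $R\sub[q]$, we view $\R_+^R$ as the set of nonnegative vectors in $\R^q$ that vanish outside $R$. We write $\ang{p,v}$ for the standard inner product, $\abs p=\sum_a p(a)$, and $e_a$ for the standard basis vectors.

\begin{defn}
A \emph{gauge} on $R$ is a function $h:\R_+^R\to[0,\infty)$ that is monotone, positively homogeneous, and subadditive. A vector $v\in\R_+^R$ is \emph{dominated} by $h$ if $\ang{p,v}\leq h(p)$ for all $p\in\R_+^R$.
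\end{defn}

Finite maxima and pointwise limits of gauges are again gauges.

\begin{lem}\label{lem:support}
Let $h$ be a gauge on $R$, and let $w\in\R_+^R$. Then some vector $v\in\R_+^R$ is dominated by $h$ and satisfies $\ang{w,v}=h(w)$.
\end{lem}

\begin{proof}
For $z\in\R^R$ put $\tilde h(z)=h(z^+)$, where $z^+$ is the coordinatewise positive part. Since $(z+z')^+\leq z^++z'^+$, the function $\tilde h$ is sublinear. By the Hahn--Banach theorem there is $v\in\R^R$ with $\ang{z,v}\leq\tilde h(z)$ for all $z$ and $\ang{w,v}=\tilde h(w)$. Taking $z=-e_a$ shows that $v(a)\geq 0$.
\end{proof}

For $0<\theta\leq 1$ and a finite family $(v_j)_{j\in J}$ of vectors in $[0,1]^R$, define
$$
\Psi_R\big((v_j)_{j\in J}\big)=\sum_{a\in R}\ \prod_{j\in J}\big(1-\theta v_j(a)\big).
$$
The next lemma is an instance of the method of conditional expectations.

\begin{lem}\label{lem:exchange}
For each $j\in J$, let $\cH_j$ be a finite nonempty family of gauges on $R$, each satisfying $h(p)\leq\abs p$. Let $v_j\in[0,1]^R$ be dominated by the gauge $\max_{h\in\cH_j}h$. Then there are $h_j\in\cH_j$ and vectors $v_j'\in[0,1]^R$ dominated by $h_j$ such that
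$$
\Psi_R\big((v_j')_{j\in J}\big)\leq\Psi_R\big((v_j)_{j\in J}\big).
$$
\end{lem}

\begin{proof}
We replace the vectors one at a time. When it is the turn of $v_j$, let $w(a)\geq 0$ be the product of the current factors at $a$ with indices other than $j$. The current value of $\Psi_R$ is then $\abs w-\theta\ang{w,v_j}$. Choose $h_j\in\cH_j$ with $h_j(w)\geq\ang{w,v_j}$. By Lemma~\ref{lem:support}, there is $v_j'$ dominated by $h_j$ with $\ang{w,v_j'}=h_j(w)$. Then $v_j'(a)\leq h_j(e_a)\leq 1$, and replacing $v_j$ with $v_j'$ does not increase $\Psi_R$.
\end{proof}

\subsection{Borel pmp graphs}

A locally finite Borel graph $\G$ on a standard probability space $(X,\mu)$ is \emph{pmp} if every partial Borel bijection that moves points within their components preserves $\mu$. Such a graph satisfies the \emph{mass transport principle}: for every nonnegative Borel function $\varphi$ on ordered pairs of adjacent vertices,
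$$
\int_X\sum_{y\sim x}\varphi(x,y)\dmu(x)=\int_X\sum_{y\sim x}\varphi(y,x)\dmu(x).
$$
Moreover, the union of the components that meet a null set is null. As in \cite{HST26}, null sets are discarded, so $\chi_\mu(\G)$ is the least $q$ such that $\G$ has a proper Borel $q$-coloring on a conull union of components. We put
$$
\mad(\G)=\sup_{\mu(A)>0}\ \frac{1}{\mu(A)}\int_A\deg_{\G\rest A}(x)\dmu(x),
$$
where $A$ ranges over Borel sets. If $\G$ has bounded degree, then its adjacency operator $(T_\G f)(x)=\sum_{y\sim x}f(y)$ is bounded and self-adjoint on $L^2(X,\mu)$.

\section{A product inequality}\label{sec:product}

Throughout this section we fix a map $c:X_{n,K}\to[q]$ and a set $D\sub X_{n,K}$. Both are arbitrary. For a node $s$, let
$$
R(s)=c\big(D\cap[s]\big)
$$
be the set of colors that are still available in $D$ below $s$. Note that $R(s)$ is the union of the sets $R(s')$ over the children $s'$ of $s$. A \emph{splitting} of $p\in\R_+^{R(s)}$ is a family of vectors $p_{s'}\in\R_+^{R(s')}$, indexed by the children of $s$, with $\sum_{s'}p_{s'}=p$. By the preceding observation, every $p$ has a splitting.

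\begin{defn}\label{def:h}
For nodes $s,u$ of the same depth and $p\in\R_+^{R(s)}$, define recursively
\begin{align*}
h_0(s,u;p)&=\sum_{a\in R(s)\cap R(u)}p(a),\\
h_{k+1}(s,u;p)&=\inf_{(p_{s'})}\ \sum_{s'}\ \max_{u'}\ h_k(s',u';p_{s'}).
\end{align*}
Here the infimum is over all splittings of $p$, and $s'$ and $u'$ range over the children of $s$ and $u$, respectively.
\end{defn}

The following picture motivates the definition, although the proofs do not use it. A player at $s$ holds a secret color with distribution $p$ and must keep that color available. She moves to a child at random, in a way that may depend on the secret, and this splits $p$. A pursuer at $u$ sees her move and answers with a child of $u$. Then $h_k(s,u;p)$ is the probability that the secret is still available to the pursuer after $k$ rounds.

\begin{lem}\label{lem:h}
The limit $h(s,u;p)=\lim_k h_k(s,u;p)$ exists and has the following properties.
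\begin{enumerate}
\item The function $h(s,u;\cdot)$ is a gauge on $R(s)$.
\item We have $h(s,u;p)\leq\sum_{a\in R(s)\cap R(u)}p(a)$.
\item If $s'$ is a child of $s$ and $p\in\R_+^{R(s')}$, then $h(s,u;p)\leq\max_{u'}h(s',u';p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $R(u')\sub R(u)$ for every child $u'$ of $u$, each splitting of $p$ satisfies
$$
\sum_{s'}\max_{u'}h_0(s',u';p_{s'})\leq\sum_{s'}\sum_{a\in R(u)}p_{s'}(a)=h_0(s,u;p).
$$
Hence $h_1\leq h_0$, and by induction $h_{k+1}\leq h_k$ for all $k$. So the limit exists and (2) holds.

For (1), it suffices to show that each $h_k(s,u;\cdot)$ is a gauge. This is clear for $k=0$. In the inductive step, homogeneity and subadditivity follow by scaling and adding splittings. For monotonicity, let $\tilde p\leq p$. Multiplying the $a$th coordinate of each vector in a splitting of $p$ by $\tilde p(a)/p(a)$, with $0/0=0$, gives a splitting of $\tilde p$ into smaller vectors.

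For (3), the splitting that assigns all of $p$ to $s'$ shows that $h_{k+1}(s,u;p)\leq\max_{u'}h_k(s',u';p)$. The maximum is over a finite set, so we may let $k\to\infty$.
\end{proof}

We can now prove the inequality on which all our lower bounds depend.

\begin{thm}\label{thm:product}
Let $s$ and $u$ be nodes of the same depth, and let $p\in\R_+^{R(s)}$ and $r\in\R_+^{R(u)}$. Then
$$
h(s,u;p)\,h(u,s;r)\geq\ang{p,r}.
$$
\end{thm}

\begin{proof}
We prove the inequality for each $h_k$, for all pairs of nodes at once. For $k=0$, put $S=R(s)\cap R(u)$. Then
$$
h_0(s,u;p)\,h_0(u,s;r)=\Big(\sum_{a\in S}p(a)\Big)\Big(\sum_{a\in S}r(a)\Big)\geq\sum_{a\in S}p(a)r(a)=\ang{p,r}.
$$
Assume the inequality for $h_k$. Let $(p_{s'})$ be a splitting of $p$ over the children of $s$, and let $(r_{u'})$ be a splitting of $r$ over the children of $u$. Expand the product below. In the term indexed by $(s',u')$, bound the first maximum from below by its value at $u'$ and the second by its value at $s'$. This gives
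\begin{align*}
\Big(\sum_{s'}\max_{u''}h_k(s',u'';p_{s'})\Big)\Big(\sum_{u'}\max_{s''}h_k(u',s'';r_{u'})\Big)
&\geq\sum_{s',u'}h_k(s',u';p_{s'})\,h_k(u',s';r_{u'})\\
&\geq\sum_{s',u'}\ang{p_{s'},r_{u'}}=\ang{p,r}.
\end{align*}
Taking the infimum over both splittings proves the inequality for $h_{k+1}$.
\end{proof}

We apply this to the nodes of depth $0$. Given $\eps>0$, we call a label $i\in[K]$ \emph{$\eps$-evasive for $D$} if there is $p\in\R_+^{R(i)}$ with $\abs p=1$ such that $h(i,i';p)<\eps$ for every label $i'\neq i$.

\begin{cor}\label{cor:evasive}
If $0<\eps<q^{-1/2}$, then at most $q/(1-\eps^2q)$ labels are $\eps$-evasive for $D$.
\end{cor}

\begin{proof}
Suppose there are $b\geq 1$ such labels, and choose a witness $p_i$ for each of them. For distinct evasive labels $i$ and $i'$, Theorem~\ref{thm:product} gives $\ang{p_i,p_{i'}}<\eps^2$. Also $\ang{p_i,p_i}\leq 1$. The vector $P=\sum_ip_i$ has $q$ coordinates, which sum to $b$. By the Cauchy--Schwarz inequality,
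$$
\frac{b^2}{q}\leq\ang{P,P}\leq b+b^2\eps^2.
$$
Rearranging gives the result.
\end{proof}

\section{Lower bounds on the chromatic number}\label{sec:lower}

We now let many pursuers chase the same player. They will be the out-neighbors of a single point, and the moves of the player will be the ones that the pursuers themselves dictate. In the next statement we use the convention $0^0=1$.

\begin{prop}\label{prop:main}
Let $0<\eps<q^{-1/2}$ and $0<\theta\leq 1$. Let $1\leq N\leq n$, put $m=\floor{n/N}$, and assume that $K>Nq/(1-\eps^2q)$. If $c:X_{n,K}\to[q]$ is continuous on $N$ pieces, then there is a point $x$ for which the number $\ell$ of indices $j$ with $c(f_j(x))=c(x)$ satisfies
$$
(1-\theta)^{\ell}\leq q(1-\theta\eps)^m.
$$
\end{prop}

\begin{proof}
Let $D_1,\dots,D_N$ be the pieces. Write $R_\nu$ and $h^\nu$ for the objects of Section~\ref{sec:product} associated with $D=D_\nu$, and put $\beta=q(1-\theta\eps)^m$. By Corollary~\ref{cor:evasive} and the assumption on $K$, some label $i$ is not $\eps$-evasive for any of the pieces. Fix such an $i$, and fix pairwise disjoint sets $J_1,\dots,J_N\sub[n]$ of size $m$.

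For each $j\in[n]$ we construct a sequence of nodes $u_j^0,u_j^1,\dots$, in which $u_j^0$ is a label other than $i$ and $u_j^{t+1}$ is a child of $u_j^t$. These sequences determine the nodes
$$
s^0=i,\qquad s^{t+1}=i\ast(u_1^t,\dots,u_n^t).
$$
Then $s^{t+1}$ is a child of $s^t$. Crucially, it is known before the nodes $u_j^{t+1}$ are chosen. For indices $j$ outside $J_1\cup\dots\cup J_N$, we choose the nodes arbitrarily.

Each group $J_\nu$ is \emph{active} at stage $0$ and may later become \emph{frozen}. As long as it is active, we maintain vectors $v_j^t\in[0,1]^{R_\nu(s^t)}$, for $j\in J_\nu$, such that
\begin{equation}\label{eq:invariant}
v_j^t\text{ is dominated by }h^\nu(s^t,u_j^t;\cdot)\qquad\text{and}\qquad\Psi_{R_\nu(s^t)}\big((v_j^t)_{j\in J_\nu}\big)\leq\beta.
\end{equation}

\textbf{The initial stage.} Since $i$ is not $\eps$-evasive for $D_\nu$, homogeneity gives
$$
\max_{i'\neq i}h^\nu(i,i';p)\geq\eps\abs p\qquad\text{for all }p\in\R_+^{R_\nu(i)}.
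$$
In other words, the vector that is constantly $\eps$ on $R_\nu(i)$ is dominated by this maximum. For $m$ copies of that vector, the value of $\Psi_{R_\nu(i)}$ is at most $\beta$. Apply Lemma~\ref{lem:exchange} with $\cH_j=\{h^\nu(i,i';\cdot):i'\neq i\}$, whose members are gauges bounded by $\abs p$ according to Lemma~\ref{lem:h}. We obtain labels $u_j^0\neq i$ and vectors $v_j^0$ satisfying \eqref{eq:invariant}.

Now suppose that $J_\nu$ is active at stage $t$. We distinguish two cases.

\textbf{Case 1.} The set $R_\nu(s^t)$ is not a singleton. Restrict each $v_j^t$ to the subset $R_\nu(s^{t+1})$ of $R_\nu(s^t)$. This only deletes nonnegative terms from $\Psi$. By Lemma~\ref{lem:h}(3), the restricted vector is dominated by
$$
\max\big\{h^\nu(s^{t+1},u';\cdot):u'\text{ is a child of }u_j^t\big\}.
$$
So Lemma~\ref{lem:exchange} provides children $u_j^{t+1}$ and vectors $v_j^{t+1}$ that satisfy \eqref{eq:invariant} at stage $t+1$. The group remains active.

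\textbf{Case 2.} We have $R_\nu(s^t)=\{a\}$ for some color $a$. Let $J_\nu'=\{j\in J_\nu:v_j^t(a)>0\}$. By \eqref{eq:invariant},
\begin{equation}\label{eq:count}
(1-\theta)^{\abs{J_\nu'}}\leq\prod_{j\in J_\nu}\big(1-\theta v_j^t(a)\big)\leq\beta.
\end{equation}
For $j\in J_\nu'$ we have $h^\nu(s^t,u_j^t;e_a)\geq v_j^t(a)>0$, and hence $a\in R_\nu(u_j^t)$ by Lemma~\ref{lem:h}(2). Choose a point $y_j\in[u_j^t]$ with $c(y_j)=a$. For $j\in J_\nu\setminus J_\nu'$, choose any point $y_j\in[u_j^t]$. The group is now frozen: at all later stages, its nodes are the restrictions of the points $y_j$.

This completes the construction. Let $x$ be the union of the nodes $s^t$, so that $f_j(x)$ is the union of the nodes $u_j^t$. Choose $\nu$ with $x\in D_\nu$. Then $c(x)\in R_\nu(s^t)$ for every $t$. Since $c\rest D_\nu$ is continuous at $x$, we have $R_\nu(s^t)=\{c(x)\}$ for all large $t$. Hence Case 2 occurs for $J_\nu$ at some stage, and it occurs with $a=c(x)$. For every $j\in J_\nu'$ we then have $c(f_j(x))=c(y_j)=c(x)$. So $\ell\geq\abs{J_\nu'}$, and the result follows from \eqref{eq:count}.
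\end{proof}

Taking $\theta=1$ gives the following statement about proper colorings.

\begin{cor}\label{cor:proper}
Let $1\leq N\leq n$ and $K>2Nq$. If $X_{n,K}$ has a proper $q$-coloring that is continuous on $N$ pieces, then $\floor{n/N}<\sqrt{2q}\,\ln q$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:main} with $\theta=1$ and $\eps=(2q)^{-1/2}$. As the coloring is proper, $\ell=0$. Thus $1\leq q(1-\eps)^m<qe^{-\eps m}$, which means that $m<\eps^{-1}\ln q$.
\end{proof}

We can now prove the lower bounds in Theorems~\ref{main:cont} and~\ref{main:pieces}.

\begin{thm}\label{thm:lower}
Let $n\geq 2$. If a proper $q$-coloring of $\G_n$ is continuous on $N$ pieces, then $q\geq n^2/(32N^2\ln^2n)$. If it is continuous, then $q\geq n^2/(8\ln^2n)$.
\end{thm}

\begin{proof}
Both bounds are trivial if $q>n^2$ or $N>n$, so assume that $q\leq n^2$ and $N\leq n$. Then $K=2n^3+1>2Nq$, and Corollary~\ref{cor:proper} gives
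$$
\floor{n/N}<\sqrt{2q}\,\ln q\leq\sqrt{8q}\,\ln n.
$$
The left-hand side is at least $n/(2N)$, and it equals $n$ when $N=1$.
\end{proof}

\begin{remark}
Suppose that $c$ is the pointwise limit of continuous colorings $c_0,c_1,\dots$, and that the sequence changes its value fewer than $N$ times at every point. On the set of points with exactly $k$ changes, the limit is the value taken after the $k$th change, and this value is locally constant there. So $c$ is continuous on $N$ pieces. Theorem~\ref{thm:lower} therefore also bounds from below the number of times that an iterative coloring procedure, such as the one in \cite{Wan26}, has to recolor some vertex.
\end{remark}

A smaller value of $\theta$ gives the lower bound in Theorem~\ref{main:defect}.

\begin{thm}\label{thm:defect}
For all $n\geq 1$ and $q\geq 2$, we have $d(n,q)\geq nq^{-1/2}-2\big(nq^{-1/2}\ln q\big)^{1/2}$.
\end{thm}

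\begin{proof}
Fix $0<\eps<q^{-1/2}$. It suffices to prove that $d(n,q)\geq\eps n-2\sqrt{\eps n\ln q}$, since we may then let $\eps$ tend to $q^{-1/2}$. Put $\theta=\sqrt{\ln q/(\eps n)}$. If $\theta\geq 1$, the claimed bound is negative, so assume that $\theta<1$.

Let $K>q/(1-\eps^2q)$, and let $c$ be any continuous $q$-coloring of $X_{n,K}$. Apply Proposition~\ref{prop:main} with $N=1$ and take logarithms. Using $-\ln(1-\theta)\leq\theta/(1-\theta)$ and $\ln(1-\theta\eps)\leq-\theta\eps$, we get
$$
\frac{\ell\theta}{1-\theta}\geq\theta\eps n-\ln q.
$$
Therefore
$$
\ell\geq(1-\theta)\Big(\eps n-\frac{\ln q}{\theta}\Big)\geq\eps n-\theta\eps n-\frac{\ln q}{\theta}=\eps n-2\sqrt{\eps n\ln q}.\qedhere
$$
\end{proof}

\subsection{Distributed algorithms}

We record a finite form of Theorem~\ref{main:cont}, in which information may travel along edges in both directions. An \emph{input} is a finite oriented tree with a proper labeling of its vertices by $[K]$, such that the edges leaving each vertex are numbered by distinct elements of $[n]$. The in-degrees are unrestricted.

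In an \emph{anonymous $r$-round algorithm}, the initial state of a vertex is its label. In each round, a vertex computes its new state from its own state, the states of its out-neighbors together with their edge numbers, and the multiset of pairs (edge number, state) of its in-neighbors. After $r$ rounds it outputs a color determined by its state.

\begin{cor}\label{cor:local}
If $n\geq\sqrt{2q}\,\ln q$ and $K>2q$, then there is no $r$ for which an anonymous $r$-round algorithm produces a proper $q$-coloring of every input.
\end{cor}

\begin{proof}
Fix an algorithm, and assume without loss of generality that $r\geq 1$. Consider infinite oriented trees, labeled and numbered as above, in which every vertex has $n$ out-neighbors. Following outgoing edges from a vertex for $t$ steps yields a node of depth $t$, which we call its \emph{$t$-type}. Say that the tree is \emph{saturated} if the following holds for every vertex $y$ and every $j\in[n]$. For each node $s$ of depth $r$ whose $j$th subtree is the $(r-1)$-type of $y$, exactly one vertex of $r$-type $s$ has $y$ as its $j$th out-neighbor.

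Every $x\in X_{n,K}$, viewed as a tree directed away from its root, is contained in a saturated tree. Indeed, we may repeatedly add the missing in-neighbors, attaching new trees along their other outgoing edges.

We claim that for $t\leq r$, the state of a vertex after $t$ rounds is a function of its $t$-type, and that this function is the same for all saturated trees. This is clear for $t=0$, so assume it for some $t<r$. The $t$-types of the out-neighbors of $y$ are determined by the $(t+1)$-type of $y$. The pairs (edge number, $t$-type) that occur among the in-neighbors of $y$ are exactly those compatible with the $t$-type of $y$. Each of them occurs $(K-1)^b$ times, where $b$ is the number of words of length in $(t,r]$ that do not begin with a given letter. This proves the claim for $t+1$.

The algorithm thus defines a continuous $q$-coloring of $X_{n,K}$. By Corollary~\ref{cor:proper}, it gives the same color to $x$ and $f_j(x)$ for some $x$ and $j$. In a saturated tree containing $x$, the ball of radius $r+1$ around the root of $x$ is an input on which the algorithm fails.
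\end{proof}

\section{Upper bounds on the chromatic number}\label{sec:upper}

The arguments in this section are known, and we include them to show how sharp the lower bounds are. Item (1) below is the argument of Palamourdas \cite{Pal12}; for item (2), compare \cite{BE09}.

\begin{prop}\label{prop:sweep}
Every compact $n$-system has
\begin{enumerate}
\item a continuous proper coloring with $\binom{n+2}{2}$ colors, and
\item for each $k\geq 1$, a continuous coloring with $k^2$ colors and defect at most $n/k$.
\end{enumerate}
\end{prop}

\begin{proof}
Each point has a clopen neighborhood $U$ that is disjoint from $f_j(U)$ for all $j$. By compactness, there is a continuous proper coloring $\kappa:X\to[K]$ for some $K$. Call an index $j$ \emph{low} at $x$ if $\kappa(f_j(x))<\kappa(x)$, and \emph{high} at $x$ otherwise.

For (1), recursively in increasing order of $\kappa(x)$, let $c_1(x)$ be the least nonnegative integer that differs from $c_1(f_j(x))$ for all low $j$. Define $c_2$ in the same way using the high indices, in decreasing order of $\kappa(x)$. Both recursions have $K$ steps, so both maps are continuous. The pair $(c_1,c_2)$ is a proper coloring, and $c_1+c_2\leq n$. There are $\binom{n+2}{2}$ such pairs.

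For (2), let $c_1(x)$ instead be the first element of $[k]$ that occurs least often among the values $c_1(f_j(x))$ with $j$ low, and define $c_2$ analogously. Then the pair $(c_1,c_2)$ takes the same value at $x$ and $f_j(x)$ for at most a fraction $1/k$ of the low indices and at most a fraction $1/k$ of the high ones.
\end{proof}

For the next result we use Wang's theorem \cite[Theorem~1.1]{Wan26}. It states that there is a constant $C\geq 1$ such that, for every $m\geq 1$, each loopless Borel digraph with out-degrees at most $m$ and finite Borel chromatic number has a proper Borel coloring with at most $Cm^{3/2}$ colors.

\begin{prop}\label{prop:tradeoff}
For $1\leq N\leq n^{3/2}$, every compact $n$-system has a proper Borel coloring with at most $6C^{4/3}n^2/N^{1/3}$ colors that is continuous on $N$ pieces.
\end{prop}

\begin{proof}
If $N<C$, then Proposition~\ref{prop:sweep}(1) suffices, since $\binom{n+2}{2}\leq 3n^2$. Otherwise, let $m=\floor{(N/C)^{2/3}}$, so that $1\leq m\leq n$, and let $k=\lceil n/m\rceil\leq 2n/m$. Take a continuous coloring $c$ with $k^2$ colors and defect at most $n/k\leq m$.

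The arcs $(x,f_j(x))$ on which $c$ is constant form a Borel digraph with out-degrees at most $m$ and finite Borel chromatic number. By Wang's theorem, it has a proper Borel coloring $c'$ with at most $Cm^{3/2}\leq N$ colors. The pair $(c,c')$ is a proper coloring of the system, and it is continuous on each color class of $c'$. It uses at most $k^2Cm^{3/2}\leq 4Cn^2/m^{1/2}$ colors. Since $m\geq\frac12(N/C)^{2/3}$, the result follows.
\end{proof}

\section{Wilf's theorem}\label{sec:wilf}

In this section, $\G$ is a locally finite Borel pmp graph on $(X,\mu)$ with $\mad(\G)<\infty$. We replace the deletion order of the greedy algorithm with an integrable weight function.

\begin{lem}\label{lem:weight}
Let $\lambda>\mad(\G)$. There is an integrable Borel function $g\geq 1$ such that
$$
\sum_{y\sim x}\min\{g(x),g(y)\}\leq\lambda g(x)\qquad\text{for all }x.
$$
\end{lem}

\begin{proof}
For a Borel function $g:X\to[0,\infty]$, let $(Sg)(x)=\sum_{y\sim x}\min\{g(x),g(y)\}$. The operation $S$ is monotone and commutes with increasing limits. Writing $A_\tau=\{x:g(x)>\tau\}$, we have
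$$
\int_X Sg\dmu=\int_0^\infty\int_{A_\tau}\deg_{\G\rest A_\tau}(x)\dmu(x)\,\mathrm{d}\tau\leq\mad(\G)\int_Xg\dmu.
$$
Define $g_0=1$ and $g_{k+1}=1+\lambda^{-1}Sg_k$. This sequence is increasing, and by induction $\int g_k\dmu\leq(1-\mad(\G)/\lambda)^{-1}$. Its limit $g$ is therefore integrable and satisfies $g=1+\lambda^{-1}Sg$.
\end{proof}

\begin{thm}\label{thm:mad}
We have $\chi_\mu(\G)\leq\floor{\mad(\G)}+1$.
\end{thm}

\begin{proof}
Let $q=\floor{\mad(\G)}+1$, fix $\lambda$ with $\mad(\G)<\lambda<q$, and let $g$ be as in Lemma~\ref{lem:weight}. After discarding a null union of components, we may assume that $g$ is finite everywhere. For a Borel map $c:X\to[q]$, define
$$
E_c(x,a)=\sum_{\substack{y\sim x\\ c(y)=a}}\min\{g(x),g(y)\},\qquad\Phi(c)=\int_XE_c(x,c(x))\dmu(x).
$$
Since $\sum_aE_c(x,a)\leq\lambda g(x)$, the number $\Phi(c)$ is finite, and every $x$ has a color $a$ with $E_c(x,a)\leq\lambda g(x)/q$.

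A locally finite Borel graph has a countable Borel coloring \cite[Proposition~4.5]{KST99}. So there are independent Borel sets $I_0,I_1,\dots$ such that every point belongs to infinitely many of them. Let $c_0$ be constant. Given $c_k$, put
$$
A_k=\{x\in I_k:E_{c_k}(x,c_k(x))\geq g(x)\}.
$$
Obtain $c_{k+1}$ from $c_k$ by giving each $x\in A_k$ the first color $a$ that minimizes $E_{c_k}(x,a)$.

An edge can become or cease to be monochromatic only if it has an endpoint in $A_k$. It then has exactly one such endpoint, because $A_k$ is independent. By the mass transport principle,
\begin{align*}
\Phi(c_k)-\Phi(c_{k+1})&=2\int_{A_k}\big(E_{c_k}(x,c_k(x))-E_{c_k}(x,c_{k+1}(x))\big)\dmu(x)\\
&\geq 2\Big(1-\frac\lambda q\Big)\int_{A_k}g\dmu\geq 2\Big(1-\frac\lambda q\Big)\mu(A_k).
\end{align*}
Hence $\sum_k\mu(A_k)<\infty$. By the Borel--Cantelli lemma, there is a conull Borel union of components in which every point belongs to only finitely many $A_k$. On this set the colorings $c_k$ converge pointwise to a Borel map $c$.

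Suppose that two adjacent points $x,y$ of this set satisfy $c(x)=c(y)$, where $g(x)\leq g(y)$. For all large $k$ we then have $E_{c_k}(x,c_k(x))\geq\min\{g(x),g(y)\}=g(x)$. So $x\in A_k$ for all large $k$ with $x\in I_k$, which is a contradiction. Thus $c$ is proper.
\end{proof}

\begin{cor}\label{cor:wilf}
If $\G$ has bounded degree, then $\chi_\mu(\G)\leq\floor{M(T_\G)}+1$.
\end{cor}

\begin{proof}
For every Borel set $A$, we have $\int_A\deg_{\G\rest A}\dmu=\ang{T_\G1_A,1_A}\leq M(T_\G)\mu(A)$. Hence $\mad(\G)\leq M(T_\G)$, and Theorem~\ref{thm:mad} applies.
\end{proof}

\begin{remark}
Complete graphs attain both bounds. So does the graph of an irrational rotation, for which $\mad(\G)=M(T_\G)=2$ and $\chi_\mu(\G)=3$. Its approximate measurable chromatic number is $2$, so the approximate and exact parameters differ in general, even though they obey the same spectral upper bound.
\end{remark}

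\end{document}
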